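\documentclass[orivec,12pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\maxht}{\mbox{\sf MaxHT}}
\newcommand{\maxtw}{\mbox{\sf MaxTW}}
\newcommand{\ml}{\mbox{\sf ML}}
\newcommand{\np}{\mbox{\sf NP}}
\newcommand{\bpp}{\mbox{\sf BPP}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}

\title{Approximability and Inapproximability of\\
Maximum-Likelihood Markov Networks\\ of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Consider a set of vertices whose subsets of size at most $k+1$ carry weights.
The \emph{Maximum Hypertree} problem asks for a triangulated graph of treewidth
at most $k$ whose cliques have the largest total weight. It includes the problem
of learning a maximum-likelihood Markov network of treewidth $k$. In 2001, Karger
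and Srebro approximated it within $8^k k!\,(k+1)!$, and it has remained open
whether such a dependence on $k$ is necessary. We prove that it is: the
approximation threshold of the problem is $k^{\Theta(k)}$. We first give a
randomized algorithm with ratio $k^{(1+o(1))k}$, roughly the square root of the
previous one. Next, we show that finding a largest subgraph of treewidth $k$ is
\np-hard to approximate within $\Omega(\sqrt k)$, even if the output may have any
larger constant treewidth. Finally, we amplify this construction and prove that
Maximum Hypertree is \np-hard to approximate within $k^{(1/3-o(1))k}$. The same
bound holds for the likelihood gain of a Markov network on an explicit sample of
binary vectors.
\end{abstract}

\section{Introduction}
In 1968, Chow and Liu~\cite{CL68} discovered that the tree-shaped probabilistic
model which best fits a sample can be found by a maximum spanning tree
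computation. Trees are often too poor to describe the data, whereas unrestricted
Markov networks make inference intractable. The usual compromise is to bound the
\emph{treewidth} of the network, since exact inference is then polynomial. This
raises the question of how well the best network of a given treewidth can be
approximated.

The question has a purely combinatorial form. A \emph{$k$-triangulation} is a
graph $\Gamma$ with an ordering of its vertices such that, for every vertex $v$,
the set $\pa(v)$ of the neighbors preceding $v$ is a clique of at most $k$
vertices. The graphs of treewidth at most $k$ are exactly the subgraphs of
$k$-triangulations. An instance of the \emph{Maximum Hypertree} problem,
$\maxht(k)$, consists of a set $V$ of $n$ vertices and a weight $w(h)$ for every
$h\subseteq V$ with $2\le |h|\le k+1$. Single weights may be negative, but the
\emph{scores}
\[
s(v,P)=\sum_{\emptyset\ne Q\subseteq P} w(Q\cup\{v\}),\qquad |P|\le k,\ v\notin P,
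\]
must be non-negative. The goal is a $k$-triangulation $\Gamma$ on $V$ maximizing
\[
w(\Gamma)=\sum_{h \text{ clique of }\Gamma,\ |h|\ge2} w(h)=\sum_{v\in V}s(v,\pa(v)).
\]
We regard $k$ as a constant, and asymptotic notation refers to its growth.

Two special cases will be of interest. In $\maxtw(k)$, the function $w$ is the
indicator of the edge set of a graph, and so we look for a subgraph of treewidth
at most $k$ with as many edges as possible. In $\ml(k)$, the input is a sample of
$n$ discrete variables $(X_v)_{v\in V}$, and $s(v,P)$ is the empirical mutual
information $I(X_v;X_P)$.\footnote{We treat these values as exact numbers.
Rounding them to polynomially many bits has a negligible effect on the ratios.}
These scores come from suitable weights, and $w(\Gamma)$ is then the gain in
average log-likelihood of the best Markov network on $\Gamma$ over the model with
independent variables~\cite{Sre03}. Approximation ratios for $\ml(k)$ always
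refer to this gain.

\paragraph{\it Previous work.}
For $k=1$ all three problems are spanning tree problems, while $\maxht(k)$ and
$\ml(k)$ are \np-hard already for $k=2$~\cite{KS01,Sre03}. Karger and
Srebro~\cite{KS01} gave a randomized approximation algorithm for $\maxht(k)$ with
ratio $8^k k!\,(k+1)!=k^{(2-o(1))k}$. They show that a $1/(k+1)!$ fraction of the
optimum is captured by a \emph{windmill farm}, that is, by a rooted forest of
depth $k$ whose root paths are made into cliques. They then approximate the best
windmill farm within $8^k k!$ by rounding a linear program.

Later work on the learning problem has dealt with data that are close to a model
of small treewidth~\cite{NB04,CG07}, with convex relaxations~\cite{KB13}, and
with exact exponential algorithms~\cite{KP13}. For $\maxtw(k)$, a spanning forest
is a $k$-approximation, and for $k=2$ the ratio $12/7$ is obtained
in~\cite{CFKZ12}. To our knowledge, the worst-case bound of~\cite{KS01} has not
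been improved, and no lower bound growing with $k$ has been published. In
particular, a ratio independent of $k$ had not been ruled out.

\paragraph{\it Our results.}
We determine the dependence on $k$ up to a constant factor in the exponent. Our
results are the following:
\begin{enumerate}
\item $\maxht(k)$, and hence $\ml(k)$, has a randomized approximation algorithm
with ratio $7^k(k+1)^{k+1}=k^{(1+o(1))k}$;
\item $\maxtw(k)$ is \np-hard to approximate within $(1/4-o(1))\sqrt k$, even if
the output may have any larger constant treewidth;
\item $\maxht(k)$ is \np-hard to approximate within $k^{(1/3-o(1))k}$, even with
weights in $\{0,1\}$;
\item the same lower bound holds for $\ml(k)$ with binary variables.
\end{enumerate}
Thus, unless $\np\subseteq\bpp$, the best ratio achievable in polynomial time for
$\maxht(k)$ and for $\ml(k)$ is $k^{\Theta(k)}$.

Our algorithm resembles the way Bil\`o, Gual\`a, Leucci and Proietti~\cite{BGLP14}
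treat the Stackelberg minimum spanning tree game. They cut a rooted tree into
levels, and on each level they use a $2$-coloring to extract a forest of stars.
A
windmill farm is a stack of forests of stars, one for each level. For result~(1),
we let a single random coloring both select the stars and tell the algorithm the
level of every vertex, so that one factorial is paid instead of two. For
result~(2), we show that stacking is where the difficulty lies: when $g$ forests
of stars can be stacked, an efficient algorithm may be unable to stack more than
$O(\sqrt g)$ of them above a typical leaf. A product construction then multiplies gaps of this
kind about $k/3$ times, which gives result~(3). The tools we borrow are
credited where they are used.

Sections~\ref{sec:alg}--\ref{sec:ml} prove the four results in this order, and
Section~\ref{sec:open} collects the questions that remain.

\section{$\maxht(k)$ can be approximated within $k^{(1+o(1))k}$}\label{sec:alg}

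Our algorithm colors the vertices at random and then connects each color class to
the previous one by a forest of stars.

Given a coloring $\lambda:V\to\{0,\dots,k\}$, a \emph{leveled forest} is a rooted
forest on a subset of $V$ in which every vertex $v$ has depth $\lambda(v)$. Its
\emph{value} is the sum of $s(v,A_v)$ over its vertices, where $A_v$ is the set
of proper ancestors of $v$. If we join every vertex to its ancestors, and leave
the other vertices of $V$ isolated, we obtain a $k$-triangulation whose weight is
this value. Let $w^*$ be the optimum of the instance.

\begin{lemma}\label{lm:color}
If the colors are chosen independently and uniformly, then the best leveled
forest has expected value at least $e^{-k/2}(k+1)^{-(k+1)}w^*$.
\end{lemma}
\begin{proof}
Fix an optimal $k$-triangulation. Let each vertex $v$ with $\lambda(v)\ge1$ point
to the last vertex of color $\lambda(v)-1$ in $\pa(v)$, if there is one. The
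vertices from which the pointers lead to color $0$ form a leveled forest.

Consider a vertex $v$, and list $\pa(v)\cup\{v\}$ in order as
$v_0,\dots,v_d=v$. For $1\le j\le d$, let $J_j$ be the set of vertices of
$\pa(v_j)$ that come after $v_{j-1}$. Since
$v_0,\dots,v_{j-1}\in\pa(v_j)$, we have $|J_j|\le k-j$. The vertices of $J_j$ lie
strictly between $v_{j-1}$ and $v_j$, so the sets $J_j$ are disjoint from each
other and from $\{v_0,\dots,v_d\}$.

Suppose that $\lambda(v_j)=j$ for every $j$, and that no $J_j$ contains a vertex
of color $j-1$. Then each $v_j$ points to $v_{j-1}$, and $A_v=\pa(v)$. This event
has probability at least
\[
(k+1)^{-(k+1)}\Big(1-\frac1{k+1}\Big)^{k(k-1)/2}\ge (k+1)^{-(k+1)}e^{-k/2}.
\]
Since the scores are non-negative, the claim follows by summing over $v$. \qed
\end{proof}

It remains to find a good leveled forest for a given coloring. As in~\cite{KS01},
we use a linear program over root paths, and we round it top-down in the manner
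of~\cite{GKR00}.

A \emph{chain} is a sequence $\pi=(v_0,\dots,v_j)$ with $\lambda(v_i)=i$ for all
$i$, and its score is $s(\pi)=s(v_j,\{v_0,\dots,v_{j-1}\})$. We also allow the
empty chain, with score $0$. The program has a variable $x_\pi\ge0$ for every
chain, with $x_\pi=1$ when $\pi$ has at most one vertex. It maximizes
$\sum_\pi s(\pi)x_\pi$ subject to
\begin{equation}\label{eq:lp}
\sum_{\pi'\text{ extends }\pi,\ \pi'\text{ ends at }v}x_{\pi'}\le x_\pi
\qquad\text{for every chain $\pi$ and every $v\notin\pi$.}
\end{equation}
The program has size $n^{O(k)}$. It is a relaxation, because we may assume that a
leveled forest contains all vertices of color $0$, and then the indicator of its
root paths is feasible.

\begin{lemma}\label{lm:round}
Given a feasible solution $x$, we can sample in polynomial time a leveled forest
of expected value at least $4^{-k}\sum_\pi s(\pi)x_\pi$.
\end{lemma}
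\begin{proof}
For each chain $\pi v$ with $\pi$ non-empty, toss an independent coin that
succeeds with probability $x_{\pi v}/(2x_\pi)$, or $0$ if $x_\pi=0$. A chain is
\emph{alive} if the coins of all its prefixes with at least two vertices succeed.
An alive chain is \emph{kept} if none of its vertices is the last vertex of two
different alive chains. Kept chains are closed under prefixes and end at distinct
vertices. Hence they are the root paths of a leveled forest.

Fix $\pi=(v_0,\dots,v_j)$ with $x_\pi>0$. It is alive with probability
$2^{-j}x_\pi$, and we condition on this event. For $1\le i\le j$, let $C_i$ be
the event that $(v_0,\dots,v_i)$ is the only alive chain ending at $v_i$. Any
other chain $\pi'$ ending at $v_i$ has a longest common prefix $\rho$ with $\pi$
of $l\le i-1$ vertices. It is alive with probability
$2^{-(i-l+1)}x_{\pi'}/x_\rho$ if $l\ge1$, and $2^{-i}x_{\pi'}$ if $l=0$.
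By~\eqref{eq:lp}, $C_i$ fails with probability at most
\[
2^{-i}+\sum_{l=1}^{i-1}2^{-(i-l+1)}=\frac12 .
\]
The events $C_i$ are decreasing in the remaining independent coins. By Harris'
inequality~\cite{Har60}, the probability that they all hold is at least the
product of their probabilities, and so at least $2^{-j}$. Therefore $\pi$ is kept
with probability at least $4^{-j}x_\pi$. \qed
\end{proof}

As $4\sqrt e<7$, the two lemmas together give:

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm for $\maxht(k)$ whose solution
has expected weight at least $w^*/\big(7^k(k+1)^{k+1}\big)$.
\end{theorem}

\section{$\maxtw(k)$ is hard to approximate within $\Omega(\sqrt k)$}\label{sec:tw}

In this section we construct graphs in which it is hard to stack many forests of
stars. We first analyze a single level, and afterwards we compose $g$ levels.

We reduce from \emph{Label Cover}. An instance is a biregular bipartite
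multigraph with sides $L$ and $R$, two alphabets $\Sigma$ and $\Sigma'$, and a
map $\pi_e:\Sigma\to\Sigma'$ for each edge $e$. A labeling $\sigma$ assigns
elements of $\Sigma$ to $L$ and elements of $\Sigma'$ to $R$. It satisfies
$e=(u,r)$ if $\pi_e(\sigma(u))=\sigma(r)$. For every $\delta>0$, there are
alphabets of constant size for which it is \np-hard to distinguish
\emph{yes-instances}, where some labeling satisfies every edge, from
\emph{no-instances}, where no labeling satisfies more than a $\delta$ fraction of
the edges~\cite{ALMSS98,Raz98,Fei98}. We write $q=|\Sigma|$.

\subsection{A single level}

The following gadget is a two-part version of Feige's partition
systems~\cite{Fei98}. A random \emph{request} consists of a uniform vertex
$r\in R$, two independent uniform edges $e_1=(u_1,r)$ and $e_2=(u_2,r)$ incident
to it, and a uniform map $\xi:\Sigma'\to\{1,2\}$. A pair
$(i,a)\in\{1,2\}\times\Sigma$ is an \emph{offer} of the request if
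$\xi(\pi_{e_i}(a))=i$, and the \emph{content} of this offer is $(u_i,a)$. We note
two properties:
\begin{description}
\item[(R1)] The expected number of offers with a given content is $1/|L|$.
\item[(R2)] If $\sigma$ satisfies every edge, then every request has exactly one
offer with content of the form $(u,\sigma(u))$, namely the one with
$i=\xi(\sigma(r))$.
\end{description}
In a no-instance, on the other hand, offers cannot be coordinated so well.

\begin{lemma}\label{lm:request}
Let $0<\eta\le1$, and consider a no-instance with $\delta=\eta^3/128$. Let
$f:L\times\Sigma\to[0,1]$ and $m=\frac1{|L|}\sum_{u,a}f(u,a)$. Then, for every
$\theta\in[0,1]$,
\[
\E\Big[1-\prod_{\text{offers }(i,a)}\big(1-f(u_i,a)\big)\Big]
\le(1-\theta)m+\theta^2+\eta .
\]
\end{lemma}
\begin{proof}
If $m\ge2$, the right-hand side is at least $1$, so assume $m<2$. Put $M=8/\eta$.
At most a $2/M$ fraction of the vertices $u\in L$ have $\sum_af(u,a)>M$. Setting
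$f$ to zero on them changes the left-hand side by at most $4/M=\eta/2$, and does
not increase $m$. It thus suffices to prove the bound with $\eta/2$ in place of
$\eta$, assuming that $\sum_af(u,a)\le M$ for all $u$.

Mark each pair $(i,a)$ independently with probability $f(u_i,a)$, and let
$S_i=\{\pi_{e_i}(a)\mid (i,a)\text{ is marked}\}$. The left-hand side is the
probability that some offer is marked. If $S_1\cap S_2=\emptyset$, then no offer
is marked with probability $2^{-|S_1|-|S_2|}$ over the choice of $\xi$. Given
$r$, the sets $S_1$ and $S_2$ are independent and identically distributed. By
convexity, and since $2^{-j}\ge1-j/2$ for all integers $j\ge0$,
\[
\E\big[2^{-|S_1|-|S_2|}\big]\ge\big(\E\big[2^{-|S_1|}\big]\big)^2\ge(1-m/2)^2 .
\]

Now label each $u\in L$ by $a$ with probability $f(u,a)/M$. Independently, for
each $r\in R$ choose a random edge $e=(u,r)$, draw $a$ with probability
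$f(u,a)/M$, and label $r$ by $\pi_e(a)$. In both cases the leftover probability
goes to an arbitrary label. This labeling satisfies in expectation a fraction of
the edges which is at least
\[
\frac1{M^2}\,\E\Big[\sum_{a,a':\ \pi_{e_1}(a)=\pi_{e_2}(a')}f(u_1,a)f(u_2,a')\Big]
\ge\frac{\Pr[S_1\cap S_2\ne\emptyset]}{M^2}.
\]
Hence $\Pr[S_1\cap S_2\neq\emptyset]\le M^2\delta=\eta/2$, and some offer is
marked with probability at most $m-m^2/4+\eta/2$. Finally,
$m-m^2/4\le(1-\theta)m+\theta^2$ because $(m/2-\theta)^2\ge0$. \qed
\end{proof}

\subsection{The general construction}

Fix integers $K\ge g\ge3$. We use Label Cover with $\delta=\eta^3/128$, where
$\eta=g^{-3}$. Let $B=\sum_{j=1}^g(2q)^j$, and let $p\ge7KB^6$ be a prime. All
these numbers are constants, and $B\ge\max\{g,q^g\}$.

We compose requests recursively, as Halperin and Krauthgamer~\cite{HK03} compose
set systems for the group Steiner problem. Their argument relies on a cost
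budget, which our problem does not have. We obtain a substitute from the bound on
the treewidth, by making many different choices compete for the same vertex.

\paragraph{\it Scenarios.}
A \emph{word} of length $j\le g$ is a sequence
$((u_1,a_1,c_1),\dots,(u_j,a_j,c_j))$ of elements of $L\times\Sigma\times\F_p$.
An \emph{address} is a sequence of at most $g$ elements of
$\{1,2\}\times\Sigma$, so there are $B$ non-empty addresses. A \emph{scenario}
assigns a request to every address of length less than $g$, and a uniform
\emph{salt} in $\F_p$ to every non-empty address, all independently. There are
polynomially many scenarios, and they are equally likely.

A scenario defines a rooted tree, whose \emph{nodes} are addresses and carry
words. The root is the empty address and carries the empty word. A node $\alpha$
of depth less than $g$ has a child $\alpha\cdot(i,a)$ for each offer $(i,a)$ of
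its request. This child carries the word of $\alpha$ followed by $(u,a,c)$, where
$(u,a)$ is the content of the offer and $c$ is the salt of the child.

\paragraph{\it Hubs.}
For $1\le j\le g$, let $Y_j$ be the set of pairs $(\bar u,\varphi)$, where
$\bar u\in L^j$ and $\varphi$ is a polynomial over $\F_p$ of degree less than
$j$. The elements of $Y=Y_1\cup\dots\cup Y_g$ are the \emph{hubs}. For each $j$,
choose $jq^j$ distinct points $x_{\bar a,i}\in\F_p$, indexed by
$\bar a\in\Sigma^j$ and $1\le i\le j$. A word $\omega$ of length $j$, with
components $\bar u,\bar a,\bar c$, is mapped to the hub
\[
y(\omega)=(\bar u,\varphi),\qquad\text{where }\varphi(x_{\bar a,i})=c_i
\text{ for } i=1,\dots,j.
\]
The hub of a non-root node is the hub of its word. For every $y\in Y_j$ and
$\bar a\in\Sigma^j$, exactly one word with labels $\bar a$ is mapped to $y$, and
we call it $\omega(y,\bar a)$. By (R1), the expected number of nodes carrying a
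given word of length $j$ is $(|L|p)^{-j}=1/|Y_j|$.

\paragraph{\it The graph.}
For each scenario we create $2KB^2|Y|$ \emph{clients}, and we let $Z$ be the set
of all clients. The bipartite graph $G$ on $Y\cup Z$ joins each client to the
hubs of all non-root nodes of its scenario. It can be built in polynomial time.
Given a triangulation $\Gamma$ on $Y\cup Z$, we denote by $d_z\le B$ the number
of edges of $G$ at the client $z$ that belong to $\Gamma$.

\begin{lemma}\label{lm:yes}
For a yes-instance, there is a $g$-triangulation in which every client forms a
clique with $g$ of its neighbors in $G$.
\end{lemma}
\begin{proof}
Let $\sigma$ satisfy every edge, and call a word \emph{correct} if
$a_i=\sigma(u_i)$ for all $i$. The map $y(\cdot)$ is a bijection between the
non-empty correct words and the hubs. The prefix order on these words therefore
turns $Y$ into a rooted forest with levels $Y_1,\dots,Y_g$. By (R2), the nodes of
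a scenario that carry correct words form a path from the root to depth $g$. Hang
each client below the hub of the last node of its path, and join every vertex to
its ancestors. \qed
\end{proof}

From now on we consider a no-instance and an arbitrary $K$-triangulation $\Gamma$
on $Y\cup Z$. Every vertex set $X$ has the following two properties:
\begin{description}
\item[(T1)] $X$ spans at most $K|X|$ edges of $\Gamma$.
\item[(T2)] If $v$ is not one of the at most $K|X|$ vertices of
$\bigcup_{x\in X}\pa(x)$, then its neighbors in $X$ lie in $\pa(v)$, and so they
form a clique.
\end{description}
We say that a word $\omega$ is \emph{open} if $y(\omega)$ is adjacent in $\Gamma$
to $y(\omega')$ for some non-empty proper prefix $\omega'$ of $\omega$. A node is
open if its word is. We first show that almost every hub serves at most one open
word.

\begin{lemma}\label{lm:budget}
The expected number of open nodes in a scenario is at most $g$.
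\end{lemma}
\begin{proof}
Open words have length at least $2$. Fix $2\le j\le g$, and call $y\in Y_j$
\emph{shared} if two open words are mapped to it. We bound the probability that a
uniform $y=(\bar u,\varphi)\in Y_j$ is shared.

Apply (T2) to $X=Y_1\cup\dots\cup Y_{j-1}$. Since $|X|\le2|Y_j|/p$, the hub $y$
is one of the exceptional vertices with probability at most $2K/p$. Suppose that
$y$ is shared and not exceptional. Then there are $\bar a\ne\bar a'$ in
$\Sigma^j$ and $1\le i'\le i<j$ such that the following hubs are equal or
adjacent: the hub $y_1$ of the prefix of length $i$ of $\omega(y,\bar a)$, and
the hub $y_2$ of the prefix of length $i'$ of $\omega(y,\bar a')$.

Fix $\bar a,\bar a',i,i'$. The pair $(y_1,y_2)$ determines the first $i$ entries
of $\bar u$, and the values of $\varphi$ at the $i+1\le j$ distinct points
$x_{\bar a,1},\dots,x_{\bar a,i},x_{\bar a',1}$. These values are independent and
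uniform, so any particular pair occurs with probability at most $1/(p|Y_i|)$. By
(T1), at most $(4K+1)|Y_i|$ pairs in $Y_i\times Y_{i'}$ are equal or adjacent.
Summing over the at most $g^2q^{2g}\le B^4$ choices of $\bar a,\bar a',i,i'$, we
find that $y$ is shared with probability at most
\[
\frac{2K+(4K+1)B^4}{p}\le\frac{7KB^4}{p}\le\frac1{B^2}.
\]

At most $q^g\le B$ words are mapped to any hub. Hence there are at most
$(1+1/B)|Y_j|$ open words of length $j$. The expected number of open nodes is
therefore at most $(g-1)(1+1/B)\le g$. \qed
\end{proof}

For a scenario, let $D\le g-1$ be the largest number of open nodes on a path
starting at the root. The next lemma ties the degrees of the clients to this
quantity.

\begin{lemma}\label{lm:chain}
All but a $1/B^2$ fraction of the clients $z$ satisfy $d_z\le D+1$, where $D$
refers to the scenario of $z$.
\end{lemma}
\begin{proof}
Discard the clients in $\bigcup_{y\in Y}\pa(y)$, which form a fraction of at most
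$K|Y|/|Z|\le1/(2B^2)$. Discard also the clients whose scenario has two nodes,
neither of which is an ancestor of the other, with equal or adjacent hubs.

In the latter case the two nodes can be named $\alpha,\alpha'$ so that their hubs
$y,y'$ satisfy $y'\in\pa(y)\cup\{y\}$. Fix the two addresses, and condition on
all the requests and on all the salts except that of $\alpha'$. If both addresses
are nodes, then $y$ is now fixed, whereas $y'$ is uniform over $p$ distinct hubs.
So this case concerns a fraction of at most $B^2(K+1)/p\le1/(2B^2)$ of the
clients.

Let $z$ be any remaining client. By (T2), the $d_z$ hubs joined to $z$ in both
$G$ and $\Gamma$ form a clique of $\Gamma$. For each of them, choose a node of
the scenario having that hub. Any two of the chosen nodes are comparable, so they
all lie on one path from the root. All of them except the highest are open. \qed
\end{proof}

It remains to bound $D$. Although a scenario may contain $g$ open nodes on
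average, they cannot be lined up on one path. The estimate is analogous to those
for critical branching processes and for percolation on trees~\cite{Lyo92}, with
Lemma~\ref{lm:request} playing the role of independence.

\begin{lemma}\label{lm:depth}
For every integer $t\ge1$, we have $\Pr[D\ge t]\le\frac{4g}{t(t+1)}+g^{-2}$.
\end{lemma}
\begin{proof}
The distribution of the subtree rooted at a node depends only on its word
$\omega$. Let $N_\omega$ be the expected number of open nodes in this subtree,
including its root. Let $D_\omega$ be the largest number of open nodes on a
downward path from that root. Put $\beta_t=\frac4{t(t+1)}+\eta$. We prove that
\begin{equation}\label{eq:depth}
\Pr[D_\omega\ge t]\le\beta_tN_\omega\qquad\text{for all }t\ge1,
\end{equation}
by downward induction on the length of $\omega$. The claim then follows from
Lemma~\ref{lm:budget}, by taking the empty word.

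Since $\beta_1\ge1$, inequality~\eqref{eq:depth} holds for words of length $g$.
Let $\omega$ be shorter. For $\tau\ge1$, define
\[
f_\tau(u,a)=\frac1p\sum_{c\in\F_p}\Pr[D_{\omega\cdot(u,a,c)}\ge\tau],
\qquad m_\tau=\frac1{|L|}\sum_{u,a}f_\tau(u,a).
\]
Let $N'$ be the expected number of open nodes strictly below the root of the
subtree. By (R1) and the inductive hypothesis, $m_\tau\le\beta_\tau N'$.

If $\omega$ is not open, then $N_\omega=N'$, and a union bound gives
$\Pr[D_\omega\ge t]\le m_t\le\beta_tN_\omega$. If $\omega$ is open, then
$N_\omega=N'+1$, and the case $t=1$ is immediate. For $t\ge2$, some child must
start a path with at least $t-1$ open nodes. Given the request, the salts and
the subtrees of the children are independent. We can thus apply
Lemma~\ref{lm:request} with $f=f_{t-1}$ and $\theta=2/(t+1)$, which yields
\[
\Pr[D_\omega\ge t]\le\frac{t-1}{t+1}\,\beta_{t-1}N'+\frac4{(t+1)^2}+\eta
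\le\beta_tN'+\beta_t=\beta_tN_\omega .
\]
\qed
\end{proof}

We now sum up. The second of the following bounds will be needed in
Section~\ref{sec:ht}.

\begin{lemma}\label{lm:no}
For a no-instance, every $K$-triangulation on $Y\cup Z$ satisfies
\[
\sum_{z\in Z}d_z\le(4\sqrt g+3)\,|Z|\qquad\text{and}\qquad
\sum_{z\in Z}\binom{d_z}2\le(4g\ln g+1)\,|Z| .
\]
\end{lemma}
\begin{proof}
Let $t_0=\lfloor2\sqrt g\rfloor$. Lemma~\ref{lm:depth} and $D\le g-1$ give
\begin{align*}
\E[D]&\le t_0+\sum_{t>t_0}\frac{4g}{t(t+1)}+\frac1g
=t_0+\frac{4g}{t_0+1}+\frac1g\le4\sqrt g+1,\\
\E\Big[\binom{D+1}2\Big]&=\sum_{t=1}^{g-1}t\Pr[D\ge t]
\le\sum_{t=1}^{g-1}\frac{4g}{t+1}+\frac12\le4g\ln g+\frac12 .
\end{align*}
The exceptional clients of Lemma~\ref{lm:chain} have $d_z\le B$. They contribute
at most $|Z|$ to the first sum and at most $|Z|/2$ to the second. All other
clients have $d_z\le D+1$. \qed
\end{proof}

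Taking $g=k$ in Lemmas~\ref{lm:yes} and~\ref{lm:no}, we conclude:

\begin{theorem}\label{thm:tw}
For all constants $K\ge k\ge3$, it is \np-hard to approximate $\maxtw(k)$ within
any factor smaller than $k/(4\sqrt k+3)$, even if the returned subgraph may have
treewidth $K$.
\end{theorem}

\section{$\maxht(k)$ is hard to approximate within $k^{(1/3-o(1))k}$}\label{sec:ht}

Here we amplify the gap of the previous section by a product construction, a
device familiar from other problems (see, e.g.,~\cite{KMR97}). The gain comes
from the fact that the width $g$ is needed only temporarily. Each further factor
of the product costs three units of treewidth, but multiplies the gap by almost
$g$.

For a hypergraph $\HH$, let $\opt_K(\HH)$ be the largest number of hyperedges
that are cliques of a single $K$-triangulation. Given a $3$-uniform hypergraph
$\HH$, we set $\HH^1=\HH$ and define $\HH^{\ell+1}$ as follows. Take the vertices
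of $\HH$ and, for each hyperedge $h$ of $\HH$, a disjoint copy of the vertices of
$\HH^\ell$. The hyperedges are the sets $h\cup h'$, where $h'$ is a hyperedge of
the copy of $\HH^\ell$ belonging to $h$. Then $\HH^\ell$ is $3\ell$-uniform, and
it has polynomial size for fixed $\ell$.

\begin{lemma}\label{lm:product}
For all $g,K,\ell\ge1$, we have
\[
\opt_K(\HH^\ell)\le\opt_K(\HH)^\ell\qquad\text{and}\qquad
\opt_{g+3(\ell-1)}(\HH^\ell)\ge\opt_g(\HH)^\ell .
\]
\end{lemma}
\begin{proof}
Both bounds follow by induction on $\ell$. An induced subgraph of a
$K$-triangulation is again a $K$-triangulation, and $h\cup h'$ is a clique only
if both $h$ and $h'$ are. Hence
$\opt_K(\HH^{\ell+1})\le\opt_K(\HH)\cdot\opt_K(\HH^\ell)$.

For the second bound, start from an optimal $g$-triangulation for $\HH$. For each
hyperedge $h$ that is a clique in it, append an optimal
$(g+3(\ell-1))$-triangulation for the copy of $\HH^\ell$ belonging to $h$, and
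join all its vertices to the three vertices of $h$. Leave the other copies
isolated. Each set $\pa(v)$ remains a clique and grows by at most three vertices.
We thus obtain a $(g+3\ell)$-triangulation in which at least
$\opt_g(\HH)^{\ell+1}$ hyperedges are cliques. \qed
\end{proof}

The main lower bound is now a matter of choosing the parameters.

\begin{theorem}\label{thm:ht}
For every sufficiently large constant $k$, it is \np-hard to approximate
$\maxht(k)$ within $k^{(1/3-o(1))k}$. This holds even if $w$ is the indicator of
a $(k+1)$-uniform hypergraph.
\end{theorem}
\begin{proof}
Let $g=\lfloor k/\ln k\rfloor\ge3$ and $\ell=\lfloor(k-g)/3\rfloor+1$, so that
$g+3(\ell-1)\le k$ and $3\ell\le k$. Build the graph $G$ of Section~\ref{sec:tw}
with parameters $g$ and $K=k$. Let $\HH$ consist of all triples $\{z,y,y'\}$,
where $z$ is a client and $y,y'$ are distinct neighbors of $z$ in $G$.

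For a yes-instance, Lemma~\ref{lm:yes} gives $\opt_g(\HH)\ge\binom g2|Z|$. For a
no-instance, Lemma~\ref{lm:no} gives $\opt_k(\HH)\le(4g\ln g+1)|Z|$. By
Lemma~\ref{lm:product}, the resulting bounds on $\opt_k(\HH^\ell)$ differ by the
factor
\[
\left(\frac{\binom g2}{4g\ln g+1}\right)^{\ell}
\ge\left(\frac{g-1}{9\ln g}\right)^{\ell}=k^{(1/3-o(1))k}.
\]

Finally, add $k+1-3\ell$ private vertices to each hyperedge of $\HH^\ell$. This
cannot increase $\opt_k$, as we can restrict a triangulation to the original
vertices. It does not decrease $\opt_k$ either. Indeed, whenever an original
hyperedge is a clique, we can append its private vertices at the end of the
ordering and complete the enlarged hyperedge to a clique. \qed
\end{proof}

\section{$\ml(k)$ is hard to approximate within $k^{(1/3-o(1))k}$}\label{sec:ml}

The last step is to realize the weights of Theorem~\ref{thm:ht} by data. We use
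biased parities, following Srebro's proof of \np-hardness~\cite{Sre03}, and we
include the argument because the ratio has to be preserved. For
$x\in\{-1,1\}^V$ and $A\subseteq V$, write $\chi_A(x)=\prod_{v\in A}x_v$.

\begin{lemma}\label{lm:sample}
Let $\HH$ be a $(k+1)$-uniform hypergraph on $V$ with $m\ge1$ hyperedges. In
polynomial time we can construct a sample of vectors in $\{-1,1\}^V$ with the
following property, for some $\psi>0$. For all $|P|\le k$ and $v\notin P$, the
score $I(X_v;X_P)$ is $\psi$ if $P\cup\{v\}$ is a hyperedge, and $0$ otherwise.
\end{lemma}
\begin{proof}
By~\cite{ABI86}, we can construct in time $n^{O(k)}$ a multiset
$S\subseteq\{-1,1\}^V$ on which $\chi_A$ has mean zero whenever
$1\le|A|\le2k+2$. For a hyperedge $h$, let $S_h$ be the half of $S$ on which
$\chi_h=1$. Our sample is the multiset union of all the $S_h$.

Let $1\le|A|\le k+1$. The mean of $\chi_A$ on $S_h$ equals the mean of
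$\chi_A(1+\chi_h)$ on $S$, which is $1$ if $A=h$ and $0$ otherwise. On the whole
sample, the mean of $\chi_A$ is thus $1/m$ if $A$ is a hyperedge, and $0$
otherwise. Consequently, the marginal distribution on a set of at most $k+1$
variables is uniform unless this set is a hyperedge $h$. In that case it equals
$2^{-(k+1)}(1+\chi_h/m)$, and each variable of $h$ has the same positive mutual
information $\psi$ with the others, which does not depend on $h$. \qed
\end{proof}

On this sample, the gain of a $k$-triangulation is exactly $\psi$ times the
number of hyperedges that are its cliques. Combining this with
Theorems~\ref{thm:alg} and~\ref{thm:ht}, we obtain:

\begin{theorem}
For every sufficiently large constant $k$, it is \np-hard to approximate $\ml(k)$
within $k^{(1/3-o(1))k}$, even for binary variables. Hence, unless
$\np\subseteq\bpp$, the best ratio achievable in randomized polynomial time is
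$k^{\Theta(k)}$ for both $\ml(k)$ and $\maxht(k)$.
\end{theorem}

\section{Open problems}\label{sec:open}
We have shown that a factorial-type loss is unavoidable when learning Markov
networks of bounded treewidth, and that one factorial is enough. Our bounds do
not answer the following questions: (i) What is the exact constant, between $1/3$
and $1$, in the exponent of the threshold? (ii) Is the threshold of $\maxtw(k)$
closer to $\sqrt k$ or to $k$? (iii) What are the best ratios for small widths,
such as $k=2$ or $k=3$, about which our lower bounds say nothing? (iv) Lastly,
our hard samples rely on interactions among $k+1$ variables at once. Does a ratio
polynomial in $k$ become possible for Gaussian data?

\end{document}
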